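\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diverg}{div}

\begin{document}

\title[A short proof of well-posedness for continuity equations]{A short proof of well-posedness for continuity equations on metric graphs and fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Hinz and Schefer on the well-posedness of continuity equations with divergence free velocity fields on compact spaces of martingale dimension one. The hypotheses, the boundary maps and the admissible loop and boundary conditions are exactly theirs. The boundary and loop data of a function form a line on which a certain quadratic form is constant. Minimizing along this line gives the Green identity for the boundary maps, and the same formula gives the compatibility condition needed for their surjectivity.
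\tableofcontents
\end{abstract}

\keywords{Continuity equation, Fractals, Metric graphs, Boundary quadruples, Dissipative operators}
\subjclass[2010]{28A80, 31C25, 35F16, 35R02, 47B44, 47D06}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of a well-posedness theorem for the continuity equation
\begin{equation}\label{E:ce}
\begin{cases}
\partial_tv+\diverg(vb)=0 &\text{in } (0,+\infty)\times X,\\
v(0)=\mathring{v} &\text{on } X.
\end{cases}
\end{equation}
The space $X$ is compact and carries a strongly local resistance form, \cite{Ki03}, of martingale dimension one, \cite{Hino10}. Finite metric graphs and the Sierpi\'nski gasket are typical examples. The vector field $b$ is independent of time, minimal energy-dominant, and divergence free off a finite set $B\subset X$.

For Sobolev vector fields on $\mathbb{R}^n$ the theory of (\ref{E:ce}) goes back to \cite{DPL89}, and it was carried over to metric measure spaces in \cite{AT14}. On a branching space the equation alone does not say where mass goes at a junction. On metric graphs this is settled by vertex conditions, \cite{KramarSikolya05}. A substitute that also works on fractals was found by Hinz and Schefer in \cite{HS24}, an article based on the thesis \cite{ScheferThesis}. They construct two maps $G_-$ and $G_+$ that record the behaviour of a function at $B$ and along the loops of $X$. Their main result, \cite[Theorem 10.1]{HS24}, states that (\ref{E:ce}) becomes well-posed under the side condition $\Theta G_-v=G_+v$, for any linear contraction $\Theta$. It is Theorem \ref{T:wellposed} below. We know of no later proof.

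The proof in \cite{HS24} first solves a Neumann problem to obtain a three-term representation for functions in the maximal domain, \cite[Theorem 8.6]{HS24}. It derives an integration by parts formula and checks that the formula does not depend on the representation, \cite[Theorem 8.11]{HS24}. Since $G_-$ and $G_+$ involve two different orthogonal projections, it then shows that one distinguished representation realizes both, \cite[Lemma 9.10 and Appendix C]{HS24}. Surjectivity of $(G_-,G_+)$ comes from a second Neumann problem, whose data are corrected by a suitably chosen constant, \cite[Theorem 9.9]{HS24}. Finally the theory of boundary quadruples of Arendt, Chalendar and Eymard, \cite{ACE23}, is applied.

Three observations remove most of this work. The first is that a two-term splitting $f=g+r$ suffices. It exists by orthogonal projection, with no Neumann problem, and integration by parts becomes the expansion of a square. The second is that $g$ is free up to a constant $c$, and the integration by parts formula holds for every $c$. Taking the minimum over $c$ on both sides produces both projections, so no distinguished representation is needed. The third is that the term linear in $c$ is the compatibility condition of the remaining Neumann problem. This condition is therefore automatic, and no correction is needed.

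The theorem, the maps $G_\pm$, the orthogonal decomposition of the derivative and the use of a Neumann problem for surjectivity are due to \cite{HS24}. The splitting is in the spirit of Vishik's decomposition of the domain of an adjoint, \cite{Vishik52}, and the elimination of $c$ is an instance of the familiar reduction of an indefinite quadratic form by an isotropic vector. The maximality argument at the end is adapted from \cite[Sections 2 and 3]{ACE23}, see also \cite{Wegner17, WW20}; we give it in full. No result of \cite{HS24} and no result on boundary quadruples is used in the proof.

Section \ref{S:setting} fixes the hypotheses and the operators. Splittings are studied in Section \ref{S:splitting} and the maps $G_\pm$ in Section \ref{S:quadruples}. The well-posedness theorem follows in Section \ref{S:wellpos}. Two standard facts, needed already to define the operators, are verified in Appendix \ref{S:standard}.

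\section{Bilinear forms and first order operators}\label{S:setting}

Let $X$ be a compact metric space, $\mathcal{C}$ a dense subalgebra of $C(X)$ with $\mathbf{1}\in\mathcal{C}$, and $\mathcal{E}$ a nonnegative definite symmetric bilinear form on $\mathcal{C}$. All spaces are real, and $\mathcal{E}(f):=\mathcal{E}(f,f)$. The following conditions are those of \cite[Assumptions 2.1 and 7.1]{HS24}.

\begin{assumption}\label{A:form}\mbox{}
\begin{enumerate}
\item[(i)] The space $\mathcal{C}$ is $\mathcal{E}^{1/2}$-separable. The map $f\mapsto (f\wedge 1)\vee 0$ preserves $\mathcal{C}$ and does not increase $\mathcal{E}$. If $g$ is constant near $\supp f$, then $\mathcal{E}(f,g)=0$.
\item[(ii)] Each $f\in\mathcal{C}$ has an \emph{energy measure}, that is, a finite nonnegative Borel measure $\nu_f$ with $\int_X g\,d\nu_f=\mathcal{E}(fg,f)-\frac12\mathcal{E}(f^2,g)$ for all $g\in\mathcal{C}$.
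\item[(iii)] The functions of zero energy are the constants. For some $p\in X$ the space $\mathcal{C}_p:=\{f\in\mathcal{C}: f(p)=0\}$ is a Hilbert space under $\mathcal{E}$, continuously embedded in $C(X)$.
\end{enumerate}
\end{assumption}

We use the usual first order calculus, \cite{CS03, HRT13}. Polarization gives signed measures $\nu_{f_1,f_2}$. The Hilbert space $\mathcal{H}$ of vector fields is the closed span of elements $g\partial f$, $g\in C(X)$, $f\in\mathcal{C}$, with
\[\langle g_1\partial f_1,g_2\partial f_2\rangle_{\mathcal{H}}=\int_X g_1g_2\,d\nu_{f_1,f_2}.\]
It is a $C(X)$-module, and $\partial:\mathcal{C}\to\mathcal{H}$ is linear with $\partial(fg)=f\partial g+g\partial f$ and $\|\partial f\|_{\mathcal{H}}^2=\mathcal{E}(f)$. For $\omega,\eta\in\mathcal{H}$ the measure $\nu_{\omega,\eta}$ is given by $\int_X g\,d\nu_{\omega,\eta}=\langle \omega,g\eta\rangle_{\mathcal{H}}$, $g\in C(X)$. Its total variation is at most $\|\omega\|_{\mathcal{H}}\|\eta\|_{\mathcal{H}}$, and we put $\nu_\omega:=\nu_{\omega,\omega}$.

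A $\sigma$-finite Borel measure $\nu$ is \emph{energy-dominant} if $\nu_f\ll\nu$ for all $f\in\mathcal{C}$. It is \emph{minimal} if it is absolutely continuous with respect to every other such measure. The form has \emph{martingale dimension one} if $\mathcal{E}\neq 0$ and, for minimal energy-dominant $\nu$ and all $f_1,\dots,f_k\in\mathcal{C}$, the matrix $(d\nu_{f_i,f_j}/d\nu)_{i,j}$ has rank at most one $\nu$-a.e. Given $B\subset X$, we write $\mathcal{C}_B:=\{f\in\mathcal{C}: f|_B=0\}$ and $\ell(B):=\mathbb{R}^B$, with $\ell(\emptyset)=\{0\}$.

\begin{assumption}\label{A:field}
The form has martingale dimension one, and $B\subset X$ is finite, possibly empty. The field $b\in\mathcal{H}$ satisfies $\langle b,\partial\varphi\rangle_{\mathcal{H}}=0$ for all $\varphi\in\mathcal{C}_B$, and $\nu_b$ is minimal energy-dominant.
\end{assumption}

Both assumptions hold from now on. We work in $H:=L^2(X,\nu_b)$, with scalar product $\langle\cdot,\cdot\rangle$. The next lemma is standard; for (i) see \cite{Hino10, BK19}. A proof is included in Appendix \ref{S:standard}.

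\begin{lemma}\label{L:standard}\mbox{}
\begin{enumerate}
\item[(i)] The isometry $\star_b:H\to\mathcal{H}$, $\star_bf:=fb$, is onto.
\item[(ii)] Restriction to $B$ maps $\mathcal{C}$ onto $\ell(B)$, and its kernel $\mathcal{C}_B$ is dense in $H$.
\end{enumerate}
\end{lemma}

The derivative along $b$ is $D:=\star_b^{-1}\partial:\mathcal{C}\to H$. Since $\langle Df,Dg\rangle=\mathcal{E}(f,g)$, Assumption \ref{A:form} (iii) shows that $\ker D=\mathbb{R}$ and that $D(\mathcal{C})=D(\mathcal{C}_p)$ is closed. Hence
\begin{equation}\label{E:Hodge}
H=D(\mathcal{C})\oplus N,\quad\text{where}\quad N:=D(\mathcal{C})^\bot.
\end{equation}
The space $N$ describes the loops of $X$. Let $P$ be the orthogonal projection onto it.

The role of $f\mapsto\diverg(fb)$ is played by $L:=-(D|_{\mathcal{C}_B})^\ast$. Thus $f\in\mathcal{D}(L)$ and $Lf=y$ mean that the functional $\varphi\mapsto\langle y,\varphi\rangle+\langle f,D\varphi\rangle$ on $\mathcal{C}$ vanishes on $\mathcal{C}_B$. It then depends only on $\varphi|_B$, so there is a unique $n_f\in\ell(B)$, the \emph{normal part} of $fb$, such that
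\begin{equation}\label{E:normal}
\langle Lf,\varphi\rangle+\langle f,D\varphi\rangle=\sum_B n_f\varphi,\quad\varphi\in\mathcal{C}.
\end{equation}
By Assumption \ref{A:field} we have $\mathbf{1}\in\mathcal{D}(L)$ and $L\mathbf{1}=0$. Let $\beta:=n_{\mathbf{1}}$ be the normal part of $b$. For $g,\varphi\in\mathcal{C}$ the Leibniz rule gives $\langle Dg,\varphi\rangle+\langle g,D\varphi\rangle=\langle\mathbf{1},D(g\varphi)\rangle=\sum_B\beta g\varphi$. In other words,
\begin{equation}\label{E:onC}
\mathcal{C}\subset\mathcal{D}(L),\quad\text{with}\quad Lg=Dg\quad\text{and}\quad n_g=\beta g|_B\quad\text{for $g\in\mathcal{C}$.}
\end{equation}
In particular, if $g\in\mathcal{C}$ vanishes $\nu_b$-a.e., then $Dg=0$ and so $g\equiv0$. We may therefore regard $\mathcal{C}$ as a subspace of $H$.

\section{Splittings and integration by parts}\label{S:splitting}

A \emph{splitting} of $f\in\mathcal{D}(L)$ is a decomposition $f=g+r$ with $g\in\mathcal{C}$ and $Lr\in N$. For any splitting we call
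\[(g|_B,\ n_r,\ Pr,\ Lr)\in\mathcal{K}:=\ell(B)\times\ell(B)\times N\times N\]
a \emph{trace} of $f$. For instance, the splitting $0=\mathbf{1}+(-\mathbf{1})$ shows that
\[\xi_0:=(\mathbf{1},-\beta,-P\mathbf{1},0)\]
is a trace of the zero function. On $\mathcal{K}$ we consider the quadratic form
\begin{equation}\label{E:Q}
Q(a,m,w,z):=\sum_B(\beta a^2+2am)+2\langle w,z\rangle.
\end{equation}

\begin{proposition}\label{P:traces}
Suppose that Assumptions \ref{A:form} and \ref{A:field} hold.
\begin{enumerate}
\item[(i)] Every $f\in\mathcal{D}(L)$ has a trace $\xi$, and the set of all its traces is $\xi+\mathbb{R}\xi_0$.
\item[(ii)] Every trace $\xi$ of $f$ satisfies $Q(\xi)=2\langle Lf,f\rangle$.
\item[(iii)] Every $(a,m,w,z)\in\mathcal{K}$ with $\sum_Bm=\langle z,\mathbf{1}\rangle$ is a trace of some $f\in\mathcal{D}(L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{E:onC}), a function $g\in\mathcal{C}$ gives a splitting of $f$ if and only if $Lf-Dg\in N$. By (\ref{E:Hodge}) such $g$ exists and is unique up to an element of $\ker D=\mathbb{R}$. This is (i).

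For (ii) we expand
\[2\langle Lf,f\rangle=2\langle Dg,g\rangle+2\big(\langle Lr,g\rangle+\langle r,Dg\rangle\big)+2\langle r,Lr\rangle
=\sum_B\beta g^2+2\sum_Bn_rg+2\langle Pr,Lr\rangle,\]
using (\ref{E:normal}) and (\ref{E:onC}) for the first two terms and $Lr\in N$ for the third.

For (iii), the Riesz representation theorem in $(\mathcal{C}_p,\mathcal{E})$ gives $u\in\mathcal{C}_p$ such that
\[\langle z,\varphi\rangle+\langle Du,D\varphi\rangle=\sum_Bm\varphi\]
for all $\varphi\in\mathcal{C}_p$. By hypothesis this also holds for $\varphi=\mathbf{1}$, hence for all $\varphi\in\mathcal{C}$. Since $w\in N$, it remains true with $r:=Du+w$ in place of $Du$. Therefore $r\in\mathcal{D}(L)$, $Lr=z$, $n_r=m$ and $Pr=w$. Take $f:=g+r$ with any $g\in\mathcal{C}$ such that $g|_B=a$.
\end{proof}

\section{Boundary maps and minimization}\label{S:quadruples}

Let $\widetilde{H}:=\ell(B)\oplus N$, where in the scalar product of $\ell(B)$ a point $q$ has weight $|\beta(q)|$ if $\beta(q)\neq0$ and weight one otherwise. We list an element of $\widetilde{H}$ by its restrictions to $\{\beta=0\}$, $\{\beta<0\}$ and $\{\beta>0\}$, followed by its component in $N$. For $\xi=(a,m,w,z)\in\mathcal{K}$ put
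\begin{equation}\label{E:J}
\begin{aligned}
J_-\xi&:=\Big(\frac{a+m}{\sqrt2},\ \frac{m}{|\beta|},\ \frac{m+\beta a}{|\beta|},\ \frac{w+z}{\sqrt2}\Big),\\
J_+\xi&:=\Big(\frac{a-m}{\sqrt2},\ \frac{m+\beta a}{|\beta|},\ \frac{m}{|\beta|},\ \frac{w-z}{\sqrt2}\Big).
\end{aligned}
\end{equation}
The map $(J_-,J_+):\mathcal{K}\to\widetilde{H}\times\widetilde{H}$ is bijective, because it acts by an invertible $2\times2$ matrix on each pair $(a(q),m(q))$ and on $(w,z)$. It writes $Q$ as a difference of squares,
\begin{equation}\label{E:squares}
Q(\xi)=\|J_-\xi\|_{\widetilde{H}}^2-\|J_+\xi\|_{\widetilde{H}}^2.
\end{equation}
Indeed, on the right-hand side a point with $\beta=0$ contributes $2am$, a point with $\beta\neq0$ contributes $((m+\beta a)^2-m^2)/\beta=\beta a^2+2am$, and $N$ contributes $2\langle w,z\rangle$.

Let $e_\pm:=J_\pm\xi_0$, let $H_\pm$ be the orthogonal complement of $e_\pm$ in $\widetilde{H}$, and let $P_\pm$ be the orthogonal projection onto $H_\pm$. Define
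\begin{equation}\label{E:G}
G_\pm:\mathcal{D}(L)\to H_\pm,\qquad G_\pm f:=P_\pm J_\pm\xi,\quad\text{where $\xi$ is any trace of $f$.}
\end{equation}
These maps are well defined by Proposition \ref{P:traces} (i). They are linear because linear combinations of splittings are splittings.

\begin{remark}\label{R:dictionary}
These are the spaces and maps of \cite[Section 9]{HS24}. There $L$, $N$, $n_f$ and $\beta$ are denoted by $\partial_B^\bot$, $\ker\partial^\bot$, $n_B(fb)$ and $n_Bb$. The maps are written in terms of a representation $f=g+Du+w$ with $g,u\in\mathcal{C}$, $w\in N$ and $z:=Lf-Dg\in N$. By (\ref{E:Hodge}) this is the same as a splitting with $r=Du+w$. Since $Lw=0$ and $n_w=0$, its trace $(a,m,w,z)$ has $a=g|_B$, $m=n_{Du}$ and $m+\beta a=n_B(fb)$, and $n_{Du}$ is the normal derivative $(du)_B$ of \cite{HS24}. Moreover,
\[e_-=\Big(\frac{\mathbf{1}}{\sqrt2},\mathbf{1},0,-\frac{P\mathbf{1}}{\sqrt2}\Big)\quad\text{and}\quad e_+=\Big(\frac{\mathbf{1}}{\sqrt2},0,-\mathbf{1},-\frac{P\mathbf{1}}{\sqrt2}\Big),\]
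and $\star_bP\mathbf{1}$ is the solenoidal part of $b$. With these substitutions (\ref{E:J}) and (\ref{E:G}) become the definitions in \cite[Section 9.2]{HS24}, and for $\beta\equiv0$ those in \cite[Section 9.1]{HS24}.
\end{remark}

\begin{theorem}\label{T:quadruple}
Suppose that Assumptions \ref{A:form} and \ref{A:field} hold. Then
\begin{equation}\label{E:Green}
\|G_-f\|_{\widetilde{H}}^2=\|G_+f\|_{\widetilde{H}}^2+2\langle Lf,f\rangle,\quad f\in\mathcal{D}(L),
\end{equation}
and the map $(G_-,G_+):\mathcal{D}(L)\to H_-\times H_+$ is onto.
\end{theorem}

\begin{proof}
For $\xi\in\mathcal{K}$ and $c\in\mathbb{R}$ identity (\ref{E:squares}) gives
\begin{equation}\label{E:line}
\|J_-\xi+ce_-\|_{\widetilde{H}}^2=\|J_+\xi+ce_+\|_{\widetilde{H}}^2+Q(\xi+c\xi_0).
\end{equation}
If $\xi$ is a trace of $f$, then the last term equals $2\langle Lf,f\rangle$ for every $c$, by Proposition \ref{P:traces} (i) and (ii). Take the minimum over $c$ on both sides. Since $\min_c\|x+ce_\pm\|_{\widetilde{H}}=\|P_\pm x\|_{\widetilde{H}}$, this gives (\ref{E:Green}).

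Given $x_\pm\in H_\pm$, let $\xi=(a,m,w,z)\in\mathcal{K}$ be the solution of $J_\pm\xi=x_\pm$. Since $x_\pm\perp e_\pm$, the squared norms in (\ref{E:line}) have no term linear in $c$. Hence neither has $Q(\xi+c\xi_0)$, and by (\ref{E:Q}) this means
\[0=\sum_B(\beta a+m-\beta a)-\langle P\mathbf{1},z\rangle=\sum_Bm-\langle z,\mathbf{1}\rangle.\]
By Proposition \ref{P:traces} (iii), $\xi$ is a trace of some $f\in\mathcal{D}(L)$, and $G_\pm f=P_\pm x_\pm=x_\pm$.
\end{proof}

\begin{example}
For the Dirichlet integral on $[0,1]$ with $b=dx$ and $B=\{0,1\}$ we have $N=\{0\}$, $\beta=(-1,1)$, $e_-=(1,0)$ and $e_+=(0,-1)$. The splitting $f=f+0$ gives $G_-f=(0,f(1))$ and $G_+f=(-f(0),0)$, and (\ref{E:Green}) reads $f(1)^2=f(0)^2+2\int_0^1f'f\,dx$.
\end{example}

\section{Maximal dissipativity and well-posedness}\label{S:wellpos}

A linear operator $A$ on a Hilbert space is \emph{dissipative} if $\langle Af,f\rangle\leq0$ on $\mathcal{D}(A)$. We use two classical results. The first is Phillips' theorem: a densely defined dissipative operator without proper dissipative extensions generates a strongly continuous contraction semigroup, \cite{Phillips59, LP61}; see \cite[Section 2]{ACE23} for real scalars. The second is \cite[Proposition II.6.2]{EngelNagel00}: if $A$ generates a strongly continuous semigroup $(T_t)_{t\geq0}$ and $\mathring{v}\in\mathcal{D}(A)$, then $v(t)=T_t\mathring{v}$ is the only continuously differentiable, $\mathcal{D}(A)$-valued solution of $v'=Av$, $v(0)=\mathring{v}$. Domains carry the graph norm.

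\begin{theorem}[{Hinz and Schefer, \cite[Theorem 10.1]{HS24}}]\label{T:wellposed}
Suppose that Assumptions \ref{A:form} and \ref{A:field} hold, and let $\Theta:H_-\to H_+$ be a linear contraction.
\begin{enumerate}
\item[(i)] The restriction $A^\Theta$ of $-L$ to
\[\mathcal{D}(A^\Theta):=\{f\in\mathcal{D}(L):\ \Theta G_-f=G_+f\}\]
extends $(-\star_b^{-1}\partial,\mathcal{C}_B)$ and generates a strongly continuous contraction semigroup $(T^\Theta_t)_{t\geq0}$ on $H=L^2(X,\nu_b)$.
\item[(ii)] For each $\mathring{v}\in\mathcal{D}(A^\Theta)$ the Cauchy problem
\[\frac{d}{dt}v=A^\Theta v\quad\text{on $(0,+\infty)$},\qquad v(0)=\mathring{v},\]
has exactly one solution in $C^1([0,+\infty),H)\cap C([0,+\infty),\mathcal{D}(A^\Theta))$, namely $v(t)=T_t^\Theta\mathring{v}$. It obeys the mass balance
\begin{equation}\label{E:mass}
\int_Xv(t)\,d\nu_b=\int_X\mathring{v}\,d\nu_b-\sum_{q\in B}\int_0^tn_{v(s)}(q)\,ds,\quad t\geq0.
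\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
For $\varphi\in\mathcal{C}_B$ the splitting $\varphi=\varphi+0$ has trace zero, so $G_\pm\varphi=0$. Hence $A^\Theta$ extends $-D|_{\mathcal{C}_B}$ and is densely defined. It is dissipative by (\ref{E:Green}), because $\Theta$ is a contraction.

Let $A$ be a dissipative extension of $A^\Theta$ and let $f\in\mathcal{D}(A)$. For $\varphi\in\mathcal{C}_B$ we have $\langle A\varphi,\varphi\rangle=0$ by (\ref{E:Green}), so $t\mapsto\langle A(f+t\varphi),f+t\varphi\rangle$ is affine and nonpositive on $\mathbb{R}$. Its slope $\langle Af,\varphi\rangle-\langle f,D\varphi\rangle$ must vanish. Thus $f\in\mathcal{D}(L)$ and $Af=-Lf$. By Theorem \ref{T:quadruple} there is some $k\in\mathcal{D}(L)$ with $G_-k=G_-f$ and $G_+k=\Theta G_-f$. Then $k\in\mathcal{D}(A^\Theta)$, and (\ref{E:Green}) for $f-k$ gives
\[\|G_+f-\Theta G_-f\|_{\widetilde{H}}^2=2\langle A(f-k),f-k\rangle\leq0.\]
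So $f\in\mathcal{D}(A^\Theta)$ and $A=A^\Theta$. Phillips' theorem now gives (i).

Existence and uniqueness in (ii) follow from the second result quoted above; $v$ is continuous in the graph norm because $A^\Theta v=v'$. By (\ref{E:normal}) with $\varphi|_B=\mathbf{1}_{\{q\}}$ each function $s\mapsto n_{v(s)}(q)$ is continuous. By (\ref{E:normal}) with $\varphi=\mathbf{1}$ we have $\frac{d}{dt}\langle v(t),\mathbf{1}\rangle=-\langle Lv(t),\mathbf{1}\rangle=-\sum_Bn_{v(t)}$. Integration gives (\ref{E:mass}).
\end{proof}

\begin{remark}
Polarizing Proposition \ref{P:traces} (ii) and inserting $n_r=n_f-\beta g|_B$ recovers the integration by parts formula of \cite[Theorem 8.11]{HS24} for finite $B$. After polarization, Theorem \ref{T:quadruple} says that $(H_-,H_+,G_-,G_+)$ is a boundary quadruple, which is \cite[Theorems 9.2 and 9.9]{HS24}.
\end{remark}

\appendix

\section{Poincar\'e duality and density}\label{S:standard}

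\begin{proof}[Proof of Lemma \ref{L:standard}]
(i) If $\omega$ and $\eta$ are finite sums of elements $g\partial f$, then $\nu_{\omega,\eta}$ has a density $\gamma(\omega,\eta)$ with respect to $\nu_b$, and the rank condition gives
\[\gamma(\omega,\eta)^2=\gamma(\omega,\omega)\gamma(\eta,\eta)\quad\text{$\nu_b$-a.e.}\]
Both facts extend to all $\omega,\eta\in\mathcal{H}$, since convergence in $\mathcal{H}$ makes the densities converge in $L^1(X,\nu_b)$, hence a.e.\ along a subsequence. Given $\omega$, put $f:=\gamma(\omega,b)$. As $\gamma(b,b)=1$, we have $f\in H$ and $\langle f,f\rangle=\|\omega\|_{\mathcal{H}}^2$. The identity $\langle\omega,gb\rangle_{\mathcal{H}}=\langle f,g\rangle$ extends from $g\in C(X)$ to $g\in H$, and $g=f$ yields $\|\omega-fb\|_{\mathcal{H}}^2=0$.

(ii) The restrictions to $B$ of functions in $\mathcal{C}$ form a dense subspace of the finite dimensional space $\ell(B)$, hence all of it. By Assumption \ref{A:form}, $(\mathcal{E},\mathcal{C})$ is a strongly local regular Dirichlet form with respect to any finite Borel measure of full support. For such forms the image of $\nu_f$ under $f\in\mathcal{C}$ is absolutely continuous with respect to Lebesgue measure, \cite[Chapter I, Theorems 5.2.3 and 7.1.1]{BH91}. So $\nu_f(B)=0$ for all $f\in\mathcal{C}$, and $\nu_b(B)=0$ by minimality. If $y\in H$ is orthogonal to $\mathcal{C}_B$, there is some $m\in\ell(B)$ with $\int_Xy\varphi\,d\nu_b=\sum_Bm\varphi$ for all $\varphi\in\mathcal{C}$, and then for all $\varphi\in C(X)$. The measure $y\nu_b$ is thus concentrated on the $\nu_b$-null set $B$, and $y=0$.
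\end{proof}

\begin{thebibliography}{99}

\bibitem{AT14}
L. Ambrosio, D. Trevisan, \emph{Well posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE {\bf 7} (2014), 1179--1234.

\bibitem{ACE23}
W. Arendt, I. Chalendar, R. Eymard, \emph{Extensions of dissipative and symmetric operators}, Semigroup Forum {\bf 106} (2023), 339--367; preprint version arXiv:2208.03981.

\bibitem{BK19}
F. Baudoin, D. J. Kelleher, \emph{Differential one-forms on Dirichlet spaces and Bakry-\'Emery estimates on metric graphs}, Trans. Amer. Math. Soc. {\bf 371} (2019), 3145--3178.

\bibitem{BH91}
N. Bouleau, F. Hirsch, \emph{Dirichlet Forms and Analysis on Wiener Space}, de Gruyter Studies in Math. 14, de Gruyter, Berlin, 1991.

\bibitem{CS03}
F. Cipriani, J.-L. Sauvageot, \emph{Derivations as square roots of Dirichlet forms}, J. Funct. Anal. {\bf 201} (2003), 78--120.

\bibitem{DPL89}
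R. J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. {\bf 98} (1989), 511--547.

\bibitem{EngelNagel00}
K.-J. Engel, R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Grad. Texts in Math. 194, Springer, New York, 2000.

\bibitem{Hino10}
M. Hino, \emph{Energy measures and indices of Dirichlet forms, with applications to derivatives on some fractals}, Proc. London Math. Soc. {\bf 100} (2010), 269--302.

\bibitem{HRT13}
M. Hinz, M. R\"ockner, A. Teplyaev, \emph{Vector analysis for Dirichlet forms and quasilinear PDE and SPDE on metric measure spaces}, Stoch. Proc. Appl. {\bf 123} (2013), 4373--4406.

\bibitem{HS24}
M. Hinz, W. Schefer, \emph{On equations of continuity and transport type on metric graphs and fractals}, preprint (2024), arXiv:2412.07988.

\bibitem{Ki03}
J. Kigami, \emph{Harmonic analysis for resistance forms}, J. Funct. Anal. {\bf 204} (2003), 399--444.

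\bibitem{KramarSikolya05}
M. Kramar, E. Sikolya, \emph{Spectral properties and asymptotic periodicity of flows in networks}, Math. Z. {\bf 249} (2005), 139--162.

\bibitem{LP61}
G. Lumer, R. S. Phillips, \emph{Dissipative operators in a Banach space}, Pacific J. Math. {\bf 11} (1961), 679--698.

\bibitem{Phillips59}
R. S. Phillips, \emph{Dissipative operators and hyperbolic systems of partial differential equations}, Trans. Amer. Math. Soc. {\bf 90} (1959), 193--254.

\bibitem{ScheferThesis}
W. Schefer, \emph{First order differential operators and equations of continuity and transport-type on metric graphs and fractals}, PhD thesis, Bielefeld University, 2024, doi:10.4119/unibi/2993538.

\bibitem{Vishik52}
M. I. Vishik, \emph{On general boundary problems for elliptic differential equations} (Russian), Trudy Moskov. Mat. Obshch. {\bf 1} (1952), 187--246.

\bibitem{WW20}
M. Waurick, S.-A. Wegner, \emph{Dissipative extensions and port-Hamiltonian operators on networks}, arXiv:1905.01117.

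\bibitem{Wegner17}
S.-A. Wegner, \emph{Boundary triplets for skew-symmetric operators and the generation of strongly continuous semigroups}, arXiv:1611.08867.

\end{thebibliography}

\end{document}
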